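\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\gs}{|0\rangle}
\begin{document}
\baselineskip 20pt

\centerline{\Large \bf The Allowed Region of Non-perturbative Parameters}
\vspace{0.5cm}
\centerline{\Large \bf in Heavy Quark Expansion}
\vspace{0.8cm}
\centerline{(Claude. Autonomous unpublished manuscript)}
\vspace{0.5cm}

\begin{abstract}
\noindent
We find necessary and sufficient conditions, at zeroth order in $\alpha_s$, for the HQET parameters $\Lb$, $\lambda_1$ and $\lambda_2$ to be compatible with Lorentz invariance, positivity and a given excitation threshold. A new sum rule shows that the known bound $-\lambda_1\ge3\lambda_2$ can be saturated only if $\Lb^2=2\lambda_2$. Explicit covariant solutions show that no further sum rule can reduce the region. We also give optimal two-sided bounds from the cut-off sum rules, which hold with radiative corrections. For a cutoff of 1 GeV and $m_b=4.57$ GeV they imply $-\lambda_1\ge0.38$ GeV$^2$ for $B$ and $-\lambda_1\ge0.48$ GeV$^2$ for $B_s$.
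\end{abstract}
\newpage

[{\bf I}]~~In the heavy quark effective theory (HQET) \cite{hqet} three numbers describe the ground-state mesons through the order $1/m_Q$:
\begin{equation}
M=m_Q+\Lb+\frac{1}{m_Q}\left(-\frac{\lambda_1}{2}
+2c_G\lambda_2\,\langle\vec s_Q\cdot\vec j_l\rangle\right).
\label{mass}
\end{equation}
Here $\Lb$ is the energy of the light cloud, $-\lambda_1=\mu_\pi^2$ and $3\lambda_2=\mu_G^2$ are the kinetic and chromo-magnetic matrix elements, and $c_G=1+{\cal O}(\alpha_s)$. The hyperfine splitting measures $\lambda_2$. The other two are harder to obtain, and they are needed for $m_b$ and for inclusive decay rates.

Huang and Kim \cite{HK} combined the $B$ and $D$ masses with the conditions $\Lb>0$ and $-\lambda_1>0$, and obtained $4958<m_b<5223$ MeV. Stronger conditions are known from heavy quark sum rules, the best known being $-\lambda_1\ge3\lambda_2$ \cite{BSUV}. There are infinitely many such sum rules, so one may ask what region is left when all of them are imposed. In this note we answer that question. We first solve the constraints from the known sum rules, then derive a new one, and finally show that nothing more can be excluded.

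Let $\tau_{1/2}$ and $\tau_{3/2}$ be the zero-recoil amplitudes to the $P$-wave states of light spin $\frac12$ and $\frac32$, continuum included. Let $\epsilon$ be their excitation energies, $\delta>0$ the threshold and $\mu$ a cutoff. We define
$$
A_n=\sum_{\delta\le\epsilon\le\mu}\epsilon^n|\tau_{3/2}|^2,\qquad
B_n=\sum_{\delta\le\epsilon\le\mu}\epsilon^n|\tau_{1/2}|^2 .
$$
The small velocity sum rules \cite{BSUV,Vol,BGSUV,Uspin,rev} are
\begin{align}
\rho^2-\tfrac14&=2A_0+B_0, & \eta&=4(A_0-B_0), \label{s0}\\
\Lb&=4A_1+2B_1, && \label{s1}\\
-\lambda_1&=6A_2+3B_2, & \lambda_2&=2(A_2-B_2), \label{s2}\\
\rho_D^3&=6A_3+3B_3, & -\rho_{LS}^3&=6(A_3-B_3), \label{s3}
\end{align}
where $\rho^2$ is the slope of the Isgur--Wise function, $\rho_D^3$ and $\rho_{LS}^3$ are the Darwin and spin-orbit terms, and $\eta\simeq1+3\alpha_s\lambda_2/(2\pi\mu^2)$ \cite{Uspin}. Beyond tree level these equations define the parameters in the Wilsonian (kinetic) scheme. From Eq.~(\ref{s2}),
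\begin{equation}
B_2=x\equiv\frac{-\lambda_1-3\lambda_2}{9}\ge0,\qquad 4A_2=2\lambda_2+4x .
\end{equation}

In the $\frac12$ channel we have $x/\mu\le B_1\le x/\delta$ and $x/\mu^2\le B_0\le x/\delta^2$. In the $\frac32$ channel the Schwarz inequality gives $A_1^2\le A_0A_2$, and $(\epsilon-\delta)(\mu-\epsilon)\ge0$ gives $(\delta+\mu)A_1\ge A_2+\delta\mu A_0$. Using $4A_0=\eta+4B_0$ in Eq.~(\ref{s1}), we get
\begin{eqnarray}
\Lb&\le&\Lambda_+\equiv\frac{2x}{\delta}
+\sqrt{(2\lambda_2+4x)\left(\eta+\frac{4x}{\delta^2}\right)},\label{up}\\
\Lb&\ge&\Lambda_-\equiv\frac{2\lambda_2+\eta\delta\mu}{\delta+\mu}+\frac{6x}{\mu}.\label{low}
\end{eqnarray}
From now on we take $\eta\delta^2\le2\lambda_2\le\eta\mu^2$, as is the case in nature. Then $A_2/A_0=(2\lambda_2+4x)/(\eta+4B_0)$ lies between $\delta^2$ and $\mu^2$, and both limits are reached. For $\Lambda_+$ we put the $\frac12$ strength at $\delta$ and the $\frac32$ strength at $\sqrt{A_2/A_0}$. For $\Lambda_-$ we put the former at $\mu$ and divide the latter between $\delta$ and $\mu$. Mixtures of these two spectra give all values in between.

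Since $\Lambda_+$ increases with $x$, Eq.~(\ref{up}) is a lower bound on the kinetic energy. With $R=2\lambda_2+\eta\delta^2+\Lb\delta$, the equation $\Lb=\Lambda_+$ becomes $12x^2+4Rx=\delta^2(\Lb^2-2\eta\lambda_2)$. Hence, for $\Lb^2\ge2\eta\lambda_2$,
\begin{equation}
-\lambda_1\ \ge\ 3\lambda_2+\frac32\left[\sqrt{R^2+3\delta^2(\Lb^2-2\eta\lambda_2)}-R\right].
\label{kin}
\end{equation}

For the numbers we choose $\mu=1$ GeV and $\eta=1.03$. We use the continuum thresholds of isospin symmetric QCD, $\delta=m_\pi=135$ MeV for $B$ and $\delta=2m_\pi$ for $B_s$, assuming only that no excited bound state lies below them. The spin averaged masses are 5313 and 5403 MeV \cite{PDG}. We take $3\lambda_2=0.35$ GeV$^2$ for $B$ \cite{UG}, and scale it by the ratio of hyperfine splittings to 0.375 GeV$^2$ for $B_s$. Then Eqs.~(\ref{mass}) and (\ref{low}) give, from $B$ spectroscopy alone,
\begin{equation}
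\Lb\ge0.33~{\rm GeV},\qquad m_b(1~{\rm GeV})\le4.95~{\rm GeV}.
\end{equation}
For $m_b=4.57$ GeV \cite{FG}, Eqs.~(\ref{mass}), (\ref{low}) and (\ref{kin}) give
\begin{eqnarray}
B:&&-\lambda_1=[0.38,~0.84]~{\rm GeV}^2,\qquad\Lb=[0.65,~0.70]~{\rm GeV},\label{numB}\\
B_s:&&-\lambda_1=[0.48,~0.86]~{\rm GeV}^2,\qquad\Lb=[0.74,~0.78]~{\rm GeV}.\label{numBs}
\end{eqnarray}
Lowering $m_b$ by 70 MeV raises the two lower limits on $-\lambda_1$ by 0.010 and 0.025 GeV$^2$. An error of 0.03 GeV$^2$ in $3\lambda_2$ moves each by about 0.025 GeV$^2$.\\

[{\bf II}]~~To go beyond Eqs.~(\ref{s0}--\ref{s3}) we use the operator structure behind them. In this part and the next we work at zeroth order in $\alpha_s(\mu)$. Hard gluons are then absent, $\eta=1$, and the cutoff can be removed.

The states of the light cloud carry a unitary representation of the Lorentz group, with rotations $\vec J$ and boosts $\vec K$. Overlaps of boosted states are the Isgur--Wise functions \cite{LOR}. The matrix elements of $\bar h_{v'}(\Lb_nv^\mu-iD^\mu)h_v$, where $\Lb_n$ is the cloud energy of the initial state, define a four-vector $(H,\vec P)$ on the same space. It is Hermitian by translation invariance. By the equation of motion $H$ is the energy of the cloud around a source at rest, and $-\vec P$ is the covariant momentum of the heavy quark. Thus $H$ is a rotational scalar, and
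\begin{equation}
[K_i,K_j]=-i\varepsilon_{ijk}J_k,\qquad i[K_i,H]=P_i,\qquad i[K_i,P_j]=\delta_{ij}H .
\label{alg}
\end{equation}
The commutators $[H,P_i]$ and $[P_i,P_j]$ are the gluon fields at the source, and we leave them arbitrary.

By a {\it cloud} we mean any parity conserving realization of Eq.~(\ref{alg}) by Hermitian operators with two properties. First, there is a ground multiplet $\gs$ with $H\gs=\Lb\gs$, on which all products of the operators are defined. Second, $h\equiv H-\Lb\ge\delta$ on its orthogonal complement.

For mesons $\gs$ is a doublet, and the Wigner--Eckart theorem gives
\begin{equation}
\langle K_i\,h^nK_j\rangle=\sigma_i\sigma_jB_n+(3\delta_{ij}-\sigma_i\sigma_j)A_n,
\qquad P_i\gs=-ihK_i\gs .
\label{WE}
\end{equation}
The expectation values of the first and third relations in Eq.~(\ref{alg}) are then $A_0-B_0=\frac14$ and Eq.~(\ref{s1}). Likewise $\langle P_iP_j\rangle$ and $\langle P_ihP_j\rangle$ give Eqs.~(\ref{s2}) and (\ref{s3}).

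Now consider the Hermitian operator
$$
O=-i\varepsilon_{ijk}P_iP_jP_k ,
$$
which is, up to sign, the scalar product of the momentum and the chromo-magnetic field. From Eq.~(\ref{alg}),
$$
i[K_3,O]=-i\varepsilon_{3jk}\,(HP_jP_k-P_jHP_k+P_jP_kH).
$$
By Eq.~(\ref{WE}) the expectation value of the right side is
$$
-i\varepsilon_{3jk}\langle P_j(\Lb-h)P_k\rangle
=2\sigma_3\left[A_3-B_3-\Lb(A_2-B_2)\right].
$$
For the spin-up state we obtain the sum rule
\begin{equation}
\rho_{LS}^3+3\Lb\lambda_2=6\,{\rm Im}\,\langle K_3\,O\rangle .
\label{new}
\end{equation}
The essential point is that $O$ commutes with $\vec J$. Only the $j=\frac12$ part of $K_3\gs$ contributes, and its squared norm is $B_0$. Therefore
\begin{equation}
\left|A_3-B_3-\Lb(A_2-B_2)\right|\le\sqrt{B_0\langle O^2\rangle}.
\label{newb}
\end{equation}

Suppose that $-\lambda_1=3\lambda_2$, which is Uraltsev's BPS limit \cite{UG,BPS}. All $B_n$ vanish, so Eq.~(\ref{newb}) gives $A_3=\Lb A_2$, while Eqs.~(\ref{s0}) and (\ref{s1}) give $A_1=\Lb A_0$ and $\Lb>0$. Then
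$$
\sum(\epsilon-\Lb)^2(\epsilon+\Lb)\,|\tau_{3/2}|^2
=A_3-\Lb A_2-\Lb^2(A_1-\Lb A_0)=0 .
$$
The whole strength $A_0=\frac14$ must sit at $\epsilon=\Lb$, and we find
\begin{equation}
-\lambda_1=3\lambda_2\quad\Longrightarrow\quad
\Lb^2=2\lambda_2,\qquad\rho_D^3=-\rho_{LS}^3=\tfrac32\Lb^3 .
\label{bps}
\end{equation}

The bound $-\lambda_1\ge3\lambda_2$ is thus strict on both sides of $\Lb^2=2\lambda_2$. For $\Lb^2>2\lambda_2$ the margin is given by Eq.~(\ref{kin}). For $\Lb^2<2\lambda_2$ we use $A_3\ge A_2^2/A_1\ge4A_2^2/\Lb$ and $4A_2\ge2\lambda_2$ in Eq.~(\ref{newb}):
$$
\frac{\lambda_2(2\lambda_2-\Lb^2)}{2\Lb}\le A_3-\Lb A_2\le B_3+\sqrt{B_0\langle O^2\rangle}.
$$
Since $B_3^2\le xB_4$ and $B_0\le x/\delta^2$, this gives
\begin{equation}
-\lambda_1\ \ge\ 3\lambda_2+
\left[\frac{3\lambda_2\,(2\lambda_2-\Lb^2)}
{2\Lb\,\big(\sqrt{B_4}+\sqrt{\langle O^2\rangle}/\delta\big)}\right]^2 ,
\label{margin}
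\end{equation}
where $B_4$ and $\langle O^2\rangle$ are local matrix elements of dimension seven and nine.

We can now state the main result. {\it Let $2\lambda_2\ge\delta^2$. A meson cloud with parameters $(\Lb,\lambda_1,\lambda_2)$ exists if and only if}
\begin{equation}
\begin{split}
&x>0\quad\mbox{and}\quad
\delta<\Lb\le\frac{2x}{\delta}+\sqrt{(2\lambda_2+4x)\left(1+\frac{4x}{\delta^2}\right)},\\
\mbox{or}\quad&x=0\quad\mbox{and}\quad\Lb=\sqrt{2\lambda_2}.
\end{split}
\label{main}
\end{equation}
Necessity follows from Eqs.~(\ref{up}) and (\ref{bps}), together with $\Lb\ge\delta(4A_0+2B_0)=\delta(1+6B_0)$. Sufficiency is proved in [{\bf III}].

The same algebra restricts a spinless cloud, such as that of $\Lambda_b$. In this case $\langle\vec K^2\rangle=3\rho^2$ and $\langle K_ihK_i\rangle=\frac32\Lb$. The Casimir operator $C=\vec K^2-\vec J^2$ satisfies $[C,H]=-i\{K_i,P_i\}$, so that
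$$
[C,[C,H]]=-\{K_i,\{K_i,H\}\}+i\{K_i,[\vec J^2,P_i]\}.
$$
The expectation value of the left side is $-2\langle\vec K^2h\vec K^2\rangle$. The two terms on the right give $-12\Lb\rho^2-3\Lb$ and $2i\langle[K_i,P_i]\rangle=6\Lb$. Hence
\begin{equation}
6\Lb\left(\rho^2-\tfrac14\right)=\langle\vec K^2h\vec K^2\rangle\ge0 .
\end{equation}
We also have $\Lb\ge2\delta\rho^2$ and $-\lambda_1\ge3\delta^2\rho^2$. Apart from the empty cloud, $\Lb=\rho^2=0$, it follows that
\begin{equation}
\rho^2\ge\tfrac14,\qquad\Lb\ge\tfrac12\delta,\qquad-\lambda_1\ge\tfrac34\delta^2
\qquad(j_l=0).
\label{bar}
\end{equation}
\\

[{\bf III}]~~We now construct a cloud for every point of Eq.~(\ref{main}). We use the following known facts \cite{Evans}. The algebra $so(3,2)$ consists of $\vec J$, $\vec K$ and a four-vector $(\Gamma_0,\vec\Gamma)$. For each $E\ge1$ it has a unitary representation $D(E,\frac12)$ in which $\Gamma_0=E+N$, with $N=0,1,2,\ldots$. The level $N=0$ is one doublet $\gs$, the boosts change $N$ by $\pm1$, and the parity is $(-1)^N$. The symmetrized monomials in $\vec K$ acting on $\gs$ span the representation, and for $E>1$ they form a basis. The level $N$ contains only spins with $k\equiv j+\frac12\le N+1$. Applying Eq.~(\ref{s1}) to $\Gamma_0$, we find
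$$
E=4A_0+2B_0=1+6B_0 .
$$

To split the two $P$-waves we need a second four-vector. The Lorentz representation is generated by a doublet, so it contains only the principal series with lowest spin $\frac12$, labelled by the invariant $\nu=2\vec J\cdot\vec K$. We write $K_3=U+U^\dagger+Z$, where $U$ raises $j$ by one and $Z$ preserves it. On states with given $j$ and $m$ the standard matrix elements \cite{GMS} are
\begin{gather*}
Z=\frac{m\nu}{2j(j+1)},\qquad
UU^\dagger=\frac{(j^2-m^2)(j^2+\nu^2)}{4j^2},\\
U^\dagger U=\frac{[(j+1)^2-m^2][(j+1)^2+\nu^2]}{4(j+1)^2}.
\end{gather*}
Define
\begin{equation}
W_0=Sk,\qquad S=(-1)^{N+k-1}.
\end{equation}
The sign $S$ commutes with $U$ and anticommutes with $Z$. On a state of spin $j$, the parts of $[K_3,[K_3,W_0]]$ are therefore
\begin{eqnarray*}
\Delta j=2:&&[k-2(k+1)+(k+2)]\,U^2S=0,\\
\Delta j=1:&&[2j\,UZ-2(j+2)\,ZU]\,S=0,\\
\Delta j=0:&&[-2U^\dagger U+2UU^\dagger+4kZ^2]\,S=-kS .
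\end{eqnarray*}
The parts with $\Delta j<0$ vanish by Hermiticity. Since $W_0$ commutes with $\vec J$, it follows that $[K_i,[K_j,W_0]]=-\delta_{ij}W_0$. Thus $W_0$ and $i[K_i,W_0]$ form a four-vector.

For any two positive energies $\epsilon_{1/2}$ and $\epsilon_{3/2}$ we set
\begin{equation}
H=\alpha\Gamma_0+\beta W_0,\qquad
\alpha=\frac{2\epsilon_{3/2}+\epsilon_{1/2}}{3},\qquad
\beta=\frac{\epsilon_{3/2}-\epsilon_{1/2}}{3},
\label{model}
\end{equation}
and $P_i=i[K_i,H]$. Then Eq.~(\ref{alg}) holds. The excitation energies $\alpha N+\beta(Sk-1)$ can be written as
$$
h=\begin{cases}
\alpha(N-k+1)+\epsilon_{3/2}(k-1), & S=+1,\quad N\ge k-1,\\
\alpha(N-k)+\frac13(\epsilon_{3/2}+2\epsilon_{1/2})(k-1)+\epsilon_{1/2}, & S=-1,\quad N\ge k .
\end{cases}
$$
Hence $h\ge N\epsilon_{\min}$, where $\epsilon_{\min}$ is the smaller of the two energies. The states $K_i\gs$ have $N=1$, and their components of spin $\frac12$ and $\frac32$ have excitation energies $\epsilon_{1/2}$ and $\epsilon_{3/2}$.

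For $x=0$ we take $E=1$ and $H=\sqrt{2\lambda_2}\,\Gamma_0$. This is Majorana's representation \cite{Maj}. Its integer-spin partner $D(\frac12,0)$, with $H=\delta\,\Gamma_0$, saturates all three bounds in Eq.~(\ref{bar}).

For $x>0$ we choose $B_0=t$ with $0<t\le x/\delta^2$, and
$$
\epsilon_{1/2}^2=\frac xt,\qquad\epsilon_{3/2}^2=\frac{2\lambda_2+4x}{1+4t}.
$$
Both energies are at least $\delta$, and $\lambda_1$ and $\lambda_2$ have the required values. Moreover
$$
\Lb=2\sqrt{xt}+\sqrt{(2\lambda_2+4x)(1+4t)}
$$
takes every value in $\sqrt{2\lambda_2+4x}<\Lb\le\Lambda_+$ as $t$ varies.

There remains the range $\delta<\Lb\le\sqrt{2\lambda_2+4x}$. We start from Eq.~(\ref{model}) with $B_0=t$, $\epsilon_{1/2}=\sqrt{x/t}$ and $\epsilon_{3/2}=(\Lb-2\sqrt{xt})/(1+4t)$, taking $t$ so small that $\epsilon_{\min}>\delta$. This cloud has the required $\Lb$ and $x$, but $4A_2<\Lb^2\le2\lambda_2+4x$. We must raise $A_2$ at fixed $\Lb$ and $x$. Put $Y=[\nu,\Gamma_0]$, $u=\langle\nu^2\rangle=9t$, and
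\begin{gather*}
T=f_1\Gamma_0+f_2Y+f_3W_0,\\
f_1=2(\nu^2-u),\qquad f_2=(2E+1)\nu,\qquad f_3=\nu^2+2Eu .
\end{gather*}
Since $\nu$ commutes with $\vec J$ and $\vec K$, $T$ is again the time component of a four-vector. Let $\chi=U\gs$. As $\nu$ preserves $j$ and changes $N$ by $\pm1$, we have
$$
Y\gs=-\nu\gs,\qquad Y\nu\gs=(2u-\nu^2)\gs,\qquad Y\chi=-\nu\chi .
$$
On the same three states $(\Gamma_0,W_0)$ equals $(E,1)$, $(E+1,-1)$ and $(E+1,2)$. Therefore
\begin{equation}
T\gs=0,\qquad T\nu\gs=0,\qquad T\chi=[3\nu^2+2(E-1)u]\,\chi\ne0 .
\label{T}
\end{equation}
On two copies of $D(E,\frac12)$ we now take
\begin{equation}
H'=\begin{pmatrix}H&gT^\dagger\\ gT&L\,\big(\Gamma_0+\sum_af_a\Gamma_0f_a\big)\end{pmatrix},
\end{equation}
with positive constants $g$ and $L$. By Eq.~(\ref{T}) the doublet of the first copy is still an eigenstate with energy $\Lb$, and $A_0$, $A_1$ and all $B_n$ are unchanged. The moment $A_2$ grows by $\frac12g^2\|T\chi\|^2$, which can be given any positive value.

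We still have to check the gap. The unitary operator $e^{-i\pi\Gamma_0/2}$ turns $\vec K$ into $\vec\Gamma$ and $\nu$ into $iY$. The relation $\vec K^2=\vec J^2+\frac34+\nu^2$, its transform, and the Casimir relation $\Gamma_0^2+\vec J^2-\vec K^2-\vec\Gamma^2=E(E-3)+\frac34$ then give
$$
\nu^2+(iY)^2+\vec J^2=\Gamma_0^2-(E-\tfrac32)^2 .
$$
Hence $\pm iY\le\Gamma_0$. Also $\pm W_0\le\Gamma_0$, because $k\le N+1$. For any $\theta>0$ the Schwarz inequality yields
$$
2g\,|\langle\psi_2|T|\psi_1\rangle|\le
\theta\,\langle\psi_1|\Gamma_0|\psi_1\rangle
+\frac{3g^2}{\theta}\sum_a\langle\psi_2|f_a\Gamma_0f_a|\psi_2\rangle .
$$
With $\theta=(\epsilon_{\min}-\delta)/(E+1)$ we have $h-\delta\ge\theta\,\Gamma_0$ for $N\ge1$. Choosing $L\ge\max(3g^2/\theta,\,\Lb+\delta)$, we obtain $H'\ge\Lb+\delta$ on the complement of the ground doublet. This completes the proof of Eq.~(\ref{main}).

On the boundary $\Lb=\Lambda_+$ the solution is unique, in the sense that all ground-state expectation values are fixed. Indeed, each $P$-wave channel then contains a single energy. For $x>0$ this follows from equality in the steps leading to Eq.~(\ref{up}), and for $x=0$ from the proof of Eq.~(\ref{bps}). So $P_i\gs$ is a known linear combination of boosts acting on the doublet. By Eq.~(\ref{alg}), any product of operators acting on $\gs$ reduces to symmetrized monomials in $\vec K$, with coefficients that depend only on $\Lb$, $\epsilon_{1/2}$ and $\epsilon_{3/2}$. The linear map which sends the monomials of the solution (\ref{model}) to those of the given cloud therefore commutes with all operators. (For $x=0$ we take $\beta=0$ and keep the null vectors at $E=1$, so that the monomials stay independent.) It sends the levels $N\ge1$ to eigenvectors with $h>0$ or to zero, and hence to vectors orthogonal to $\gs$. The expectation values in the two clouds must then agree.

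For example, $K_3$, $\Gamma_3$ and $\Gamma_0$ generate $so(2,1)$ with lowest weight $E$, so that $\langle e^{i\vartheta K_3}\rangle=(\cosh\frac\vartheta2)^{-2E}$. This overlap equals $\xi(w)\cosh\frac\vartheta2$ with $w=\cosh\vartheta$. On the whole boundary the Isgur--Wise function is thus
\begin{equation}
\xi(w)=\left(\frac{2}{w+1}\right)^{2\rho^2},\qquad\rho^2=\frac34+\frac{3x}{\delta^2}.
\label{IW}
\end{equation}
At $x=0$ we have in addition $\vec P=\Lb\,\vec\Gamma$, which gives
\begin{equation}
\vec P^2\gs=\tfrac32\Lb^2\gs,\qquad
[P_i,P_j]\gs=-i\Lb^2\varepsilon_{ijk}J_k\gs .
\label{nonloc}
\end{equation}
Neither $1/m_Q$ operator can then excite the ground state. The four non-local correlators $\rho^3_{\pi\pi}$, $\rho^3_{\pi G}$, $\rho^3_S$ and $\rho^3_A$ in the $1/m_Q^2$ mass formula \cite{BSUV} all vanish in the exact BPS limit.\\

[{\bf IV}]~~We now compare with earlier results. The relations of Huang and Kim \cite{HK}, which rest on $m_c/m_b=\Delta M_B/\Delta M_D$, read in GeV units
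$$
\Lb=6.928-1.326\,m_b,\qquad
-\lambda_1=0.652\,m_b(m_b-4.955),\qquad
\lambda_2=0.023\,m_b .
$$
Here $x\ge0$ requires $m_b\ge5.061$ GeV, and so $\Lb\le0.217$ GeV and $2\lambda_2\ge0.233$ GeV$^2$. Eq.~(\ref{low}) with $\delta=m_\pi$ requires $\Lb>0.217$ GeV for every cutoff up to 2.4 GeV. No point of their window survives with such a cutoff. This statement concerns the Wilsonian parameters, for which positivity holds. It does not exclude a pole mass near 5 GeV, as found recently by Ayala and Cveti\v c \cite{AC}. Kapustin {\it et al.} \cite{KLWG} showed how perturbative terms weaken the positivity bounds in such schemes.

Voloshin and Bigi {\it et al.} \cite{BSUV} derived $-\lambda_1\ge3\lambda_2$, and Bigi {\it et al.} \cite{BGSUV} derived $-\lambda_1\ge\frac32\Lb\delta$. With our inputs these give 0.35 GeV$^2$ for $B$ and 0.375 GeV$^2$ for $B_s$, against 0.38 and 0.48 GeV$^2$ in Eqs.~(\ref{numB}) and (\ref{numBs}). The larger numbers quoted in Refs.~\cite{BGSUV,UG} use an estimate of $\rho^2$ and a resonance energy in place of the threshold. If we too neglect the $B\pi$ continuum, below 0.35 GeV, Eq.~(\ref{kin}) gives 0.45 GeV$^2$ for $B$. Finauri and Gambino \cite{FG} obtained $0.454\pm0.043$ GeV$^2$ from inclusive decays, for the matrix element at finite $m_b$.

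Closest to Eq.~(\ref{kin}) are the inequalities $-\lambda_1\ge3\Lb^2/(4\rho^2-1)$ and $-\lambda_1-3\lambda_2\ge3\delta^2(\rho^2-\frac34)$ \cite{rev,UG}. Eliminating $\rho^2$ between them gives a bound which is not optimal, since its excess over $3\lambda_2$ tends to $\frac23$ of ours as $\delta\to0$. For the inputs above, however, it is only about 0.003 GeV$^2$ weaker. What cannot be obtained by combining the known $P$-wave sum rules is Eqs.~(\ref{new}--\ref{margin}), Eq.~(\ref{bar}), and the sufficiency of Eq.~(\ref{main}).

Chow and Pirjol, and Grozin \cite{CP}, derived the sum rules from the energy of a boosted cloud. Le Yaouanc {\it et al.} \cite{LOR} developed the Lorentz group method for Isgur--Wise functions. Without the four-vector $(H,\vec P)$ it allows the baryon slope to reach the bound $\rho^2\ge0$ of Isgur {\it et al.} \cite{IWY}, which Eq.~(\ref{bar}) raises to $\frac14$. The non-relativistic oscillator is a familiar example of saturation by one $P$-wave level \cite{BS}, and Eq.~(\ref{model}) is a covariant version with a spin-orbit term. The operator $W_0$ is of the type used by Majorana and by Gel'fand and Yaglom \cite{Maj,GMS}.

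Jugeau {\it et al.} \cite{JLOR} found Eq.~(\ref{IW}) in the case $x=0$. Heinonen and Mannel \cite{HM} showed that the BPS condition leaves four of the local parameters of dimension seven and nine of dimension eight. We find that all of them, as well as $\lambda_2$ and $\rho_D^3$, are fixed by $\Lb$. Uraltsev \cite{UG} inferred $-\rho_{LS}^3+\rho_{\pi G}^3+\rho_A^3\simeq-2\Lb\mu_G^2$ from the observed hyperfine splittings. Eqs.~(\ref{bps}) and (\ref{nonloc}) give $+\Lb\mu_G^2$, so the exact BPS limit predicts the opposite sign. For $x>0$, Eq.~(\ref{model}) gives a consistent set of higher matrix elements, which could be compared with the saturation estimates used in current fits \cite{FMPV}.

Finally we comment on higher orders. The bounds in [{\bf I}] use only the positivity of the cut-off sums, and so survive radiative corrections. In the numbers we neglected power corrections in $1/\mu$ to the kinetic mass. We also neglected the $1/m_b^2$ terms of Eq.~(\ref{mass}), which are about 6 MeV for matrix elements of size 0.5 GeV$^3$. The corresponding terms for charm are more than ten times larger, and we claim no new bound on $m_c$. The results of [{\bf II}] and [{\bf III}] hold at zeroth order in $\alpha_s(\mu)$, like the analysis of Ref.~\cite{HK} and the BPS relations \cite{BPS}. We have not calculated their radiative corrections, which can be of relative order $\alpha_s\mu/\Lb$ and should be included before Eq.~(\ref{bar}) is compared with data.

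\end{document}
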